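\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Exact Amplification--Masking Regions for\\ Gaussian and Less Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transmitter that knows the state sequence of a broadcast channel wants to reveal it to one receiver and hide it from the other. For the Gaussian channel, Koyluoglu, Soundararajan and Vishwanath determined the resulting amplification--leakage region to within half a bit at low signal-to-noise ratio. We determine it exactly, for all powers and noise levels and whichever receiver is stronger. The result holds for vector Gaussian channels that are degraded in either direction. When the eavesdropper is stronger, the converse rests on a new Gaussian extremal inequality. We also give an inner bound that strictly enlarges the earlier ones. It is tight for every discrete channel in which the legitimate receiver is less noisy or the eavesdropper's output is deterministic. The latter case shows that an earlier formula for reversely degraded channels is incorrect. For Gaussian channels with no degradation order, we show that jointly Gaussian signaling can be suboptimal, and we determine the region to within half a bit per eavesdropper antenna at every signal-to-noise ratio.
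\end{abstract}

\section{Introduction}

\subsection{Problem statement}

Alice observes an i.i.d.\ state sequence $S^n$ in advance and chooses her input with an encoder $p(x^n|s^n)$. A memoryless channel $p(y,z|x,s)$ delivers $Y^n$ to Bob and $Z^n$ to Eve. Following Koyluoglu, Soundararajan and Vishwanath~\cite{KSV}, we call $(R_a,R_l)$ achievable at cost $P$ if, for each $\epsilon>0$ and all large $n$, some encoder satisfies
\[
\frac1n I(S^n;Y^n)\ge R_a-\epsilon,\qquad
\frac1n I(S^n;Z^n)\le R_l+\epsilon,\qquad
\frac1n\sum_{i=1}^n\EE\, c(X_i)\le P+\epsilon .
\]
The achievable pairs form the trade-off region $\Cc$. The differential amplification capacity is $C_d=\sup_{\Cc}(R_a-R_l)$.

We write $A=(S,X)$, take logarithms to base $2$, and consider two models. In a discrete memoryless channel (DMC) all alphabets are finite and the cost function $c$ is arbitrary. In the Gaussian model,
\begin{equation}\label{eq:model}
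Y=G_yA+N,\qquad Z=G_zA+\tilde N,\qquad c(x)=\|x\|^2 .
\end{equation}
Here $X\in\mathbb R^m$, the state $S\in\mathbb R^k$ has law $\Nc(0,\Sigma)$ with $\Sigma\succ0$, the noises are standard Gaussian vectors, and $G_y,G_z$ are real matrices. In this model $H(S)=\infty$.

Two elementary facts are used throughout. First, $\Cc$ depends only on the marginal channels to Bob and to Eve. Second, encoders can be concatenated. Hence the amplification, leakage and cost of any one encoder are achievable, and the set of achievable triples $(R_a,R_l,P)$ is closed and convex.

\subsection{Related works}

State amplification was solved by Kim, Sutivong and Cover~\cite{KSC}, and state masking by Merhav and Shamai~\cite{MS}. The joint problem was posed in~\cite{KSV}, which gives outer bounds and two inner bounds based on refinement messages. For the scalar degraded Gaussian channel, that paper finds $C_d$ and corner points of $\Cc$. It also bounds the gap between its inner and outer regions by half a bit when both signal-to-noise ratios are at most one. Theorem numbers below refer to its arXiv version.

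Later work treats neighboring problems. Courtade~\cite{Courtade} solved a source coding analogue. Dikshtein, Somekh-Baruch and Shamai~\cite{DSS} studied broadcasting while masking the state from the receivers. Ahmadipour, Wigger and Shamai~\cite{AWS} gave an inner bound for state estimation under secrecy constraints. We know of no earlier determination of $\Cc$ for the Gaussian channel or for degraded DMCs.

Several of our tools are borrowed. The code uses Wyner's private randomization~\cite{Wyner}, channel resolvability~\cite{HV}, and the strong functional representation lemma of Li and El Gamal~\cite{LE}. Its inner layer is correlated with the state, as in the wiretap codes of Goldfeld, Cuff and Permuter~\cite{GCP}. The approximate result describes Eve's signal at the noise level, an idea familiar from~\cite{ADT}.

The Gaussian converse uses the doubling method of Geng and Nair~\cite{GN} and Lukacs's characterization of the normal law~\cite{Lukacs}. Related extremal inequalities appear in~\cite{LV,WO,XGLC}. The additional difficulty here is that the entropy is that of $S$ alone, while the observations also contain an input $X$ whose dependence on $S$ is arbitrary.

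\subsection{Summary of results and organization}

\subsubsection{Gaussian channels}
The main result, Theorem~\ref{thm:gauss}, gives $\Cc$ whenever $G_y^TG_y$ and $G_z^TG_z$ are comparable in the semidefinite order. This covers every instance of the Gaussian model of~\cite{KSV}, for which Corollary~\ref{cor:scalar} gives explicit formulas. Proposition~\ref{prop:unordered} treats channels with no such order. It shows that Gaussian signaling can fail there, and it gives a uniform approximation of $\Cc$.

\subsubsection{Achievable region}
Theorem~\ref{thm:inner} contains both inner bounds of~\cite{KSV}. The inclusion is strict even for a binary degraded channel.

\subsubsection{Special classes of DMCs}
Theorem~\ref{thm:dmc} gives $\Cc$ for three classes of DMCs, one of which contains all degraded channels. We obtain the full regions of the binary and defective-memory models of~\cite{KSV}, and a counterexample to~\cite[Theorem~8]{KSV}.

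Sections~\ref{sec:inner} and~\ref{sec:outer} contain the inner and outer bounds. Section~\ref{sec:dmc} treats DMCs and Section~\ref{sec:gauss} treats Gaussian channels. Three proofs are deferred to the appendices.

\section{Achievable Region}\label{sec:inner}

\begin{theorem}\label{thm:inner}
Let $p(u,v,x|s)$ satisfy $\EE\,c(X)\le P$, and put $B=(U,V,S)$. Assume that $I(U;S)$, $I(B;Y)$ and $I(B;Z)$ are finite. Then $\Cc$ contains every pair with
\begin{align}
R_a&\le\min\{H(S),\,I(B;Y)\},\label{eq:in1}\\
R_l&\ge I(S;U,Z),\label{eq:in2}\\
R_a-R_l&\le\min\{I(B;Y|U),\ I(B;Y)-I(U;S)\}-I(B;Z|U).\label{eq:in3}
\end{align}
\end{theorem}

Two special cases will be used often. For constant $U$ the conditions are
\begin{equation}\label{eq:noU}
R_a\le\min\{H(S),I(V,S;Y)\},\quad R_l\ge I(S;Z),\quad R_a-R_l\le I(V,S;Y)-I(V,S;Z).
\end{equation}
For constant $V$, the bound from the second term of the minimum in \eqref{eq:in3} follows from \eqref{eq:in1} and \eqref{eq:in2}. The conditions are then
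\begin{equation}\label{eq:noV}
R_a\le\min\{H(S),I(U,S;Y)\},\quad R_l\ge I(S;U,Z),\quad R_a-R_l\le I(S;Y|U)-I(S;Z|U).
\end{equation}

The schemes of~\cite{KSV} make Bob decode a Gel'fand--Pinsker codeword. Amplification does not require decoding, and our scheme has none. Each state sequence receives its own random list of inputs, and the length of that list controls the trade-off.

\subsection{Proof of Theorem~\ref{thm:inner}}

We need one standard estimate for random codebooks. It is proved in Appendix~\ref{app:code}.

\begin{lemma}\label{lem:code}
Let $(F,W,O)$ be random variables such that $F$ has a finite alphabet, $F$ and $W$ are independent, and $I(F,W;O)<\infty$. Let $r\ge0$. Let the codebook $\Bc$ consist of independent words $W^n(f^n,t)\sim p_W^{\otimes n}$, where $1\le t\le\lceil2^{nr}\rceil$. Independently draw an i.i.d.\ sequence $F^n$ and a uniform index $T$, and send $(F^n,W^n(F^n,T))$ through the memoryless channel $p(o|f,w)$. Then
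\[
I(F^n,T;O^n|\Bc)\ge n\min\{H(F)+r,\ I(F,W;O)\}-o(n).
\]
\end{lemma}

\subsubsection{The case of constant $U$}
Let $(R_a,R_l)$ satisfy \eqref{eq:noU}, and set $r=I(B;Y)-R_a\ge0$.

\textit{Codebook and encoding:}
Write $V=v(S,W)$ with $W$ independent of $S$. Let $F$ be a finite quantization of $S$, with $F=S$ for a DMC. Draw $\Bc$ as in Lemma~\ref{lem:code}. Alice chooses $T$ privately, sets $V_i=v(S_i,W_i(F^n,T))$, and draws $X_i$ from $p(x|v,s)$. Averaged over the codebook, the letters are i.i.d.\ with the prescribed law. In particular, the average cost is $\EE\,c(X)$.

\textit{Amplification rate:}
The channel from $(F^n,W^n)$ to $Y^n$ is memoryless. Lemma~\ref{lem:code} therefore gives
\[
I(S^n;Y^n|\Bc)\ge I(F^n,T;Y^n|\Bc)-H(T)\ge n\min\{H(F),\,I(F,W;Y)-r\}-o(n).
\]
As the quantization is refined, the minimum tends to $\min\{H(S),I(B;Y)-r\}=R_a$.

\textit{Leakage rate:}
Given $S^n$, only the words $W^n(F^n,\cdot)$ affect the output. They form an i.i.d.\ codebook independent of $S^n$. Apply Lemma~\ref{lem:code} to this codebook, with a constant in place of $F$ and with $O=(S,Z)$. This bounds the subtracted term in
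\begin{align*}
I(S^n;Z^n|\Bc)&=I(S^n,T;Z^n|\Bc)-I(T;Z^n|S^n,\Bc)\\
&\le nI(B;Z)-n\min\{r,I(W;Z|S)\}+o(n)\\
&=n\max\{I(B;Z)-r,\ I(S;Z)\}+o(n)\ \le\ nR_l+o(n).
\end{align*}
Each codebook gives an achievable triple of amplification, leakage and cost. By convexity the average of these triples is achievable. This proves that \eqref{eq:noU} is achievable.

\subsubsection{Adding the inner layer}
We construct a block kernel and then apply the case just proved to it.

Set $r=\max\{I(U;S),I(U;Y)\}$. Let $\Bc$ now consist of $\lceil2^{nr}\rceil$ independent words $U^n(t)\sim p_U^{\otimes n}$. Choose $T$ uniformly, and generate $(V^n,S^n,X^n,Y^n,Z^n)$ memorylessly from $U^n(T)$. Averaged over $\Bc$, the letters are again i.i.d.

We have $I(\Bc,T;S^n)=nI(U;S)$ and $I(\Bc,T;Y^n)=nI(U;Y)$. Lemma~\ref{lem:code} with constant $F$ then gives
\[
I(\Bc;S^n)=o(n),\qquad I(\Bc;Y^n)=o(n).
\]
Revealing $T$ gives
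\[
I(B^n;Z^n|\Bc)\le nr+1+nI(B;Z|U),\qquad I(S^n;\Bc,Z^n)\le nI(S;U,Z).
\]

The codebook is not quite independent of the state. To repair this we use~\cite[Theorem~1]{LE}. It provides a random variable $\Omega$, independent of $S^n$, such that $\Bc$ is a function of $(\Omega,S^n)$ and
\[
I(\Omega;S^n|\Bc)=H(\Bc|\Omega)-I(\Bc;S^n)\le\log\big(I(\Bc;S^n)+1\big)+4 .
\]
Thus $I(\Omega;S^n|\Bc)$ and $H(\Bc|\Omega)$ are both $o(n)$. Take $\Omega$ to be conditionally independent of all other variables given $(\Bc,S^n)$. Then $(\Omega,\Bc)\to B^n\to(X^n,Y^n,Z^n)$ is a Markov chain, and
\begin{align*}
I(B^n;Y^n|\Omega)&\ge nI(B;Y)-I(\Bc;Y^n)-I(\Omega;S^n|\Bc)=nI(B;Y)-o(n),\\
I(B^n;Z^n|\Omega)&\le H(\Bc|\Omega)+I(B^n;Z^n|\Bc)\le nr+nI(B;Z|U)+o(n),\\
I(S^n;Z^n|\Omega)&\le I(S^n;\Bc,Z^n)+I(\Omega;S^n|\Bc)\le nI(S;U,Z)+o(n).
\end{align*}

Because $\Omega$ is independent of $S^n$, each value of $\Omega$ specifies a kernel $p(u^n,v^n|s^n)$ acting on the true state law. Concatenate finitely many of these kernels so that the three mutual informations and the cost, per letter, are arbitrarily close to their averages over $\Omega$. Treat the resulting block as one letter and apply \eqref{eq:noU}. Letting $n\to\infty$ shows that every pair satisfying \eqref{eq:in1}, \eqref{eq:in2} and
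\[
R_a-R_l\le I(B;Y)-r-I(B;Z|U)
\]
is achievable. By the choice of $r$, the last condition is \eqref{eq:in3}. \hfill$\blacksquare$

\subsection{Comparison with the refinement schemes}

Let $W$ denote the auxiliary variable in~\cite[Theorems~1 and~5]{KSV}. Before the closure is taken, every pair in those regions satisfies $R_a\le\min\{H(S),I(W,S;Y)\}$ and one of the following conditions:
\begin{enumerate}
\item $R_l\ge I(W,S;Z)$;
\item $R_l\ge I(S;W,Z)$ and $R_a\le I(S;W,Y)+I(W;Y)-I(W;Z)$;
\item $R_l\ge I(S;W,Z)+R_r$ and $R_a\le I(S;W,Y)+R_r$ for some $R_r\ge0$.
\end{enumerate}
The first two imply \eqref{eq:noU} with $V=W$. The third implies \eqref{eq:noV} with $U=W$. So Theorem~\ref{thm:inner} contains both regions.

\textit{Example:}
Let $S$ be a fair bit and let $X$ be binary. Let $Y=X$ if $S=0$, and let $Y$ be a fresh fair bit if $S=1$. Eve observes $Y$ through a binary symmetric channel with crossover probability $\varepsilon\in(0,\frac12)$. Take $V=X$ uniform and independent of $S$. Then \eqref{eq:noU} shows that $(H(\varepsilon)/2,\,0)$ is achievable, where $H(\varepsilon)$ is the binary entropy.

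In the earlier regions, $R_l\to0$ forces $\min\{I(W,S;Z),I(S;W,Z)\}\to0$. Given $S=1$, the bit $Z$ is fair and independent of $W$. In either case Pinsker's inequality therefore gives $\Pr\{Z=1|W,S\}\to\frac12$ in mean. Since $\varepsilon<\frac12$, the same holds for $Y$, and so $I(W,S;Y)\to0$. The earlier regions thus allow no positive amplification at zero leakage, even after convexification.

\section{Outer Bounds}\label{sec:outer}

Bob is \emph{less noisy} than Eve if $I(U;Y)\ge I(U;Z)$ for every law of $(U,A)$ with $U\to A\to(Y,Z)$. The state marginal is unrestricted in this definition. Degraded channels, in which $A\to Y\to Z$, have this property. The channel is \emph{reversely degraded} if $A\to Z\to Y$.

\begin{proposition}\label{prop:outer}
Fix an encoder of length $n$ and finite cost. Put $R_a=\frac1nI(S^n;Y^n)$ and $R_l=\frac1nI(S^n;Z^n)$. Let $(A,Y,Z)$ be the letters at an independent uniform time $J$. Then
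\begin{equation}\label{eq:out}
R_a\le\min\{H(S),I(A;Y)\},\qquad R_l\ge I(S;Z),\qquad R_a-R_l\le I(A;Y|Z).
\end{equation}
If Bob is less noisy, then also
\begin{equation}\label{eq:outLN}
R_a-R_l\le I(A;Y)-I(A;Z).
\end{equation}
If the channel is reversely degraded, then there is a $U$ with $U\to A\to(Y,Z)$ such that
\begin{equation}\label{eq:outRD}
R_l\ge I(S;U,Z),\qquad R_l-R_a\ge I(S;Z|U,Y).
\end{equation}
\end{proposition}

\begin{IEEEproof}
The bounds \eqref{eq:out} are essentially those of~\cite[Propositions~6 and~7]{KSV}. Memorylessness gives $nR_a\le I(A^n;Y^n)\le nI(A;Y)$ and
\[
n(R_a-R_l)\le I(S^n;Y^n|Z^n)\le I(A^n;Y^n|Z^n)\le nI(A;Y|Z).
\]
Independence of the states gives $R_a\le H(S)$ and $nR_l\ge\sum_iI(S_i;Z_i)\ge nI(S;Z)$.

For \eqref{eq:outLN}, let $W=(J,Y^{J-1},Z_{J+1}^n)$. Replacing $Z_i$ by $Y_i$ one coordinate at a time gives
\begin{align*}
R_a-R_l&=I(S^n;Y|W)-I(S^n;Z|W)\\
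&=[I(A;Y)-I(A;Z)]-[I(W;Y)-I(W;Z)]\\
&\qquad-[I(A;Y|W,S^n)-I(A;Z|W,S^n)].
\end{align*}
The last two brackets are nonnegative when Bob is less noisy.

For \eqref{eq:outRD}, let $U=(J,S^{J-1},Y^{J-1},Y_{J+1}^n)$. The Markov condition holds by memorylessness. The chain rule and reverse degradedness give
\begin{align*}
nR_a&=\sum_iI(S_i;S^{i-1},Y^n)=nI(S;U,Y),\\
nR_l&=\sum_iI(S_i;S^{i-1},Y^n,Z^n)\ge nI(S;U,Y,Z).
\end{align*}
Both inequalities in \eqref{eq:outRD} follow.
\end{IEEEproof}

The distance from \eqref{eq:out} to $\Cc$ is controlled by Eve's channel alone.

\begin{corollary}\label{cor:gap}
Let $p(x|s)$ meet the cost constraint. Let $Y,Z,Z'$ be conditionally independent given $A$, where $Z'$ is a second output of Eve's channel. Put $\delta=I(A;Z|Z')$. If $(R_a,R_l)$ satisfies \eqref{eq:out}, then $(R_a,R_l+\delta)\in\Cc$.
\end{corollary}

\begin{IEEEproof}
Take $U=Z'$ and $V=X$ in Theorem~\ref{thm:inner}. Then $I(B;Y)=I(A;Y)$ and $I(S;U,Z)\le I(S;Z)+\delta$. The right side of \eqref{eq:in3} equals
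\[
\min\{I(A;Y|Z),\ I(A;Y)-I(S;Z)\}-\delta,
\]
which is at least $R_a-R_l-\delta$ by \eqref{eq:out}.
\end{IEEEproof}

\section{Special Discrete Memoryless Channel Models}\label{sec:dmc}

\subsection{Less noisy and semideterministic channels}

\begin{theorem}\label{thm:dmc}
Consider a DMC. All unions below are over laws with $\EE\,c(X)\le P$.
\begin{enumerate}
\item[(a)] If Bob is less noisy, then $\Cc$ is the union over $p(x|s)$ of the pairs with
\[
R_a\le\min\{H(S),I(A;Y)\},\quad R_l\ge I(S;Z),\quad R_a-R_l\le I(A;Y)-I(A;Z).
\]
\item[(b)] If $Z$ is a function of $A$, then $\Cc$ is the union over $p(x|s)$ of the pairs satisfying \eqref{eq:out}.
\item[(c)] If the channel is reversely degraded and $Y$ is a function of $A$, then $\Cc$ is the union over $p(u,x|s)$, with $|\mathcal U|\le|\mathcal S||\mathcal X|+1$, of the pairs with
\[
R_a\le\min\{H(S),H(Y)\},\quad R_l\ge I(S;U,Z),\quad R_l-R_a\ge I(S;Z|U,Y).
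\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The converses follow from Proposition~\ref{prop:outer} and compactness of the set of laws. In (c) we first reduce the alphabet of $U$ by the support lemma~\cite[Appendix~C]{EK}, preserving the law of $A$ and the entropies $H(S|U,Y)$ and $H(S|U,Z)$.

For achievability in (a), use \eqref{eq:noU} with $V=X$. In (b), use Corollary~\ref{cor:gap}, where $\delta=0$. In (c), Alice knows $Y$, so we may use \eqref{eq:noV} with $(U,Y)$ in place of $U$. This gives the stated region because $I(S;U,Y,Z)=I(S;U,Z)$.
\end{IEEEproof}

\subsection{Reversely degraded DMCs}

Theorem~8 of~\cite{KSV} asserts that $C_d=\max_{p(x|s)}[I(S;Y)-I(S;Z)]$ for every reversely degraded DMC. The following channel is a counterexample.

Let $S$ equal $0,1,2$ with probabilities $\frac14,\frac14,\frac12$, and let $X$ be binary. Let $Z=S$ if $S\in\{0,1\}$, and let $Z=X$ otherwise. Bob observes $Z$ through an erasure channel with erasure probability $\frac12$.

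The quantity $I(S;Z)$ is convex and symmetric in $\Pr\{X=1|S=2\}$. Its minimum is therefore attained by a uniform $X$, and equals $\frac12$. Since $I(S;Y)=\frac12I(S;Z)$, the asserted formula gives $-\frac14$. However, a uniform $X$ has $I(A;Y)=I(S;Z)=\frac12$. Theorem~\ref{thm:dmc}(b) then gives $(\frac12,\frac12)\in\Cc$, so $C_d=0$.

The error lies in the last step of the converse in~\cite{KSV}. That step fixes the value of an auxiliary variable that depends on $S$, which changes the law of $S$. For reversely degraded channels with deterministic $Z$, the correct value is
\[
C_d=\max_{p(x|s):\,\EE c(X)\le P}\min\{0,\ I(A;Y)-I(S;Z)\}.
\]

\subsection{Modulo additive binary model}

Let $Y=X\oplus S\oplus N$ and $Z=X\oplus S\oplus\tilde N$, with no cost constraint. The variables $S,N,\tilde N$ are Bernoulli with parameters $p_s,p_n,p_{n_z}\le\frac12$. Then $\Cc$ is given by
\[
R_a\le\min\{H(p_s),\,1-H(p_n)\},\qquad R_l\ge0,\qquad R_a-R_l\le\max\{0,\,H(p_{n_z})-H(p_n)\}.
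\]
To see this, take $X\oplus S$ uniform and independent of $S$. If $p_n\le p_{n_z}$, then $H(Y)\le H(Z)$ for every input law, so this choice optimizes all three bounds in Theorem~\ref{thm:dmc}(a). If $p_n>p_{n_z}$, use \eqref{eq:noV} with $U=X\oplus S$. The converse then follows from \eqref{eq:out} and data processing.

\subsection{Memory with defective cells model}

A cell is stuck at $0$, is stuck at $1$, or stores $X$, with probabilities $p,q,r$. Bob reads the cell. Eve reads it through a binary symmetric channel with crossover probability $\varepsilon$. Let $\alpha$ be the probability of writing $1$ in a working cell, put $\beta=q+r\alpha$, and let $*$ denote binary convolution. By Theorem~\ref{thm:dmc}(a), $\Cc$ is the union over $\alpha\in[0,1]$ of the pairs with
\begin{align*}
R_a&\le\min\{H(p,q,r),\,H(\beta)\},\\
R_l&\ge H(\beta*\varepsilon)-(p+q)H(\varepsilon)-rH(\alpha*\varepsilon),\\
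R_a-R_l&\le H(\beta)+H(\varepsilon)-H(\beta*\varepsilon).
\end{align*}

\section{Gaussian Scenario}\label{sec:gauss}

\subsection{The exact region for ordered receivers}

Consider the model \eqref{eq:model}, and partition matrices according to $A=(S,X)$. Define
\begin{gather*}
\mathcal K=\{K\succeq0:\ K_{SS}=\Sigma,\ \tr K_{XX}\le P\},\\
\psi_y(K)=\tfrac12\log\det(I+G_yKG_y^T),\qquad \psi_z(K)=\tfrac12\log\det(I+G_zKG_z^T).
\end{gather*}
For $K\in\mathcal K$, let $K^\circ$ be $\Cov(A|S)$ under the law $\Nc(0,K)$. Call $\Gamma\succeq0$ a \emph{graph covariance} if $\rank\Gamma=\rank\Gamma_{SS}=k$. Equivalently, under $\Nc(0,\Gamma)$ the vector $S$ is nondegenerate and $X$ is a linear function of $S$.

\begin{theorem}\label{thm:gauss}
(a) If $G_y^TG_y\succeq G_z^TG_z$, then $\Cc$ is the union over $K\in\mathcal K$ of the pairs with
\[
R_a\le\psi_y(K),\qquad R_l\ge\psi_z(K)-\psi_z(K^\circ),\qquad R_a-R_l\le\psi_y(K)-\psi_z(K).
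\]
(b) If $G_y^TG_y\preceq G_z^TG_z$, then $\Cc$ is the union, over $K\in\mathcal K$ and graph covariances $\Gamma\preceq K$, of the pairs with
\[
R_a\le\psi_y(K),\qquad R_l\ge\frac12\log\frac{\det\Sigma}{\det\Gamma_{SS}}+\psi_z(\Gamma),\qquad R_a-R_l\le\psi_y(\Gamma)-\psi_z(\Gamma).
\]
\end{theorem}

The statistics $G_y^TY$ and $G_z^TZ$ are sufficient, so only $G_y^TG_y$ and $G_z^TG_z$ matter. We may therefore assume that the stronger receiver sees the output of the weaker one together with
\[
Y'=\Delta A+N'.
\]
Here $N'$ is independent standard Gaussian noise, and $\Delta^T\Delta$ is the difference of the two matrices. In case (b) this means $Z=(Y,Y')$. The converse in that case needs the following extremal inequality, which is proved in Appendix~\ref{app:extremal}.

\begin{lemma}\label{lem:extremal}
Let $Z=(Y,Y')$ as above. Let $(U,A)$ have any law independent of the noises, with $\EE[AA^T]=K$ finite and $h(S|U,Z)>-\infty$. Then there is a single graph covariance $\Gamma\preceq K$ such that
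\[
h(S|U,Z)\le\tfrac12\log\det(2\pi e\,\Gamma_{SS})-\psi_z(\Gamma)
\quad\text{and}\quad
I(S;Z|U,Y)\ge\psi_z(\Gamma)-\psi_y(\Gamma).
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gauss}]
\textit{Achievability.} For (a), take $A\sim\Nc(0,K)$ and $V=X$ in \eqref{eq:noU}.

For (b), let $A=U+A'$, where $U\sim\Nc(0,K-\Gamma)$ and $A'\sim\Nc(0,\Gamma)$ are independent. Then $S$ has the required law, and $X$ is a function of $(U,S)$. Hence
\begin{gather*}
I(U,S;Y)=\psi_y(K),\qquad I(U;S)=\frac12\log\frac{\det\Sigma}{\det\Gamma_{SS}},\\
I(S;Y|U)=\psi_y(\Gamma),\qquad I(S;Z|U)=\psi_z(\Gamma).
\end{gather*}
Substituting these in \eqref{eq:noV} gives the region.

\textit{Converse.} Apply Proposition~\ref{prop:outer} to an encoder, and let $K=\EE[AA^T]$. Then $K_{SS}=\Sigma$, and $\tr K_{XX}$ is the power of the encoder. Among laws with these second moments, $\Nc(0,K)$ maximizes entropies and conditional entropies. In particular $R_a\le I(A;Y)\le\psi_y(K)$.

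In case (a), the Gaussian law also maximizes $h(S|Z)$ and $h(Y'|Z)$. The other two bounds in \eqref{eq:out} therefore imply the stated ones.

In case (b), take $U$ as in \eqref{eq:outRD}. Then $h(S|U,Z)\ge h(S)-R_l>-\infty$. Lemma~\ref{lem:extremal} turns \eqref{eq:outRD} into the two stated bounds.

An achievable pair thus satisfies the inequalities of the theorem with arbitrarily small slack in the rates and the power. Let the slack tend to zero along a sequence on which $K$, and in case (b) also $\Gamma$, converge. The leakage bound keeps $\det\Gamma_{SS}$ away from zero, so the limit of $\Gamma$ is a graph covariance.
\end{IEEEproof}

\subsection{The scalar channel}

The Gaussian model of~\cite{KSV} is $Y=X+S+N$ and $Z=X+S+\tilde N$, where $S,N,\tilde N$ have variances $\sigma_s^2,\sigma_n^2,\sigma_{n_z}^2$. Put
\[
f_y(t)=\tfrac12\log(1+t/\sigma_n^2),\qquad f_z(t)=\tfrac12\log(1+t/\sigma_{n_z}^2).
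\]

\begin{corollary}\label{cor:scalar}
(a) If $\sigma_n^2\le\sigma_{n_z}^2$, then $\Cc$ is the union over $\rho\in[-1,1]$ of the pairs with
\[
R_a\le f_y(t),\qquad R_l\ge f_z(t)-f_z\big((1-\rho^2)P\big),\qquad R_a-R_l\le f_y(t)-f_z(t),
\]
where $t=\sigma_s^2+2\rho\sigma_s\sqrt P+P$.

(b) If $\sigma_n^2\ge\sigma_{n_z}^2$, then $\Cc$ is the union of the pairs with
\[
R_a\le f_y(u+v),\qquad R_l\ge\frac12\log\frac{\sigma_s^2}{d}+f_z(v),\qquad R_a-R_l\le f_y(v)-f_z(v),
\]
taken over $u,v\ge0$ and $0<d\le\sigma_s^2$ such that
\begin{equation}\label{eq:power}
\Big(\sqrt u-\sqrt{\sigma_s^2-d}\Big)^2+\Big(\sqrt v-\sqrt d\Big)^2\le P .
\end{equation}
\end{corollary}

\begin{IEEEproof}
(a) Adding independent Gaussian noise to $X$ relaxes all three bounds of Theorem~\ref{thm:gauss}(a). So we may take $\EE X^2=P$. Let $\rho$ be the correlation coefficient of $X$ and $S$.

(b) Use the coordinates $(S,X+S)$. Let the rank-one matrix $\Gamma$ have diagonal $(d,v)$, and let $K-\Gamma$ have diagonal $(\sigma_s^2-d,u)$. The rate bounds depend only on these diagonals. The power is least when the off-diagonal entries take their largest possible values, $\sqrt{dv}$ and $\sqrt{(\sigma_s^2-d)u}$. It then equals the left side of \eqref{eq:power}.
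\end{IEEEproof}

\textit{Examples:}
\begin{itemize}
\item Suppose that Bob is strictly stronger and $P>\sigma_s^2$. The largest amplification rate at zero leakage is $f_y(P-\sigma_s^2)-f_z(P-\sigma_s^2)>0$. The uncoded scheme analyzed in~\cite{KSV} gives zero.
\item Suppose that Eve is stronger, $\sigma_s^2=\sigma_n^2=1$ and $P=2-\sqrt2$. The choice $(u,v,d)=(1,0,\frac12)$ achieves $(\frac12,\frac12)$. Thus $C_d=0$ however small Eve's noise is, although Alice has too little power to cancel the state.
\end{itemize}

\subsection{Receivers that are not ordered}

It is natural to ask whether jointly Gaussian variables in Theorem~\ref{thm:inner} give $\Cc$ for all $G_y$ and $G_z$. They do not, but the loss is bounded.

\begin{proposition}\label{prop:unordered}
Let $\mathcal G$ be the closed convex hull of the pairs that Theorem~\ref{thm:inner} gives for jointly Gaussian $(U,V,X,S)$.

(a) For every channel \eqref{eq:model}, if $(R_a,R_l)\in\Cc$, then $(R_a,\,R_l+\frac12\rank G_z)\in\mathcal G$.

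(b) There is a channel \eqref{eq:model} with scalar $S$ and $X$ for which $\mathcal G\ne\Cc$.
\end{proposition}

\begin{IEEEproof}
Take the two noises to be independent. As in the converse of Theorem~\ref{thm:gauss}(a), every pair in $\Cc$ satisfies \eqref{eq:out} for some $A\sim\Nc(0,K)$ with $K\in\mathcal K$. The auxiliary variables in the proof of Corollary~\ref{cor:gap} are then jointly Gaussian, and $\delta=\psi_z(2K)-\psi_z(K)\le\frac12\rank G_z$. This proves (a). Part (b) is proved in Appendix~\ref{app:unordered}.
\end{IEEEproof}

\section{Conclusion}

We have determined the amplification--leakage region of all Gaussian channels with ordered receivers and of three classes of DMCs. When Bob is stronger, it suffices to adjust the rate of Alice's private randomness. When Eve is stronger and the channel is Gaussian, the optimal input is a linear function of the state and one Gaussian auxiliary variable.

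We do not give a formula for general DMCs, or for general reversely degraded DMCs in which both outputs are noisy. For Gaussian channels with unordered receivers our characterization is only approximate.

\appendices

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

Let $\pi$ be the law of the index $J=(F^n,T)$. Let $L_j$ be the density, relative to $p_O^{\otimes n}$, of the output law for index $j$. It exists almost surely because $I(F,W;O)<\infty$. We have
\[
I(J;O^n|\Bc)=-\EE\log\sum_j\pi_j\frac{L_j(O^n)}{L_J(O^n)} .
\]
Conditioned on $J$, its word and $O^n$, the other words keep their original law. Moreover $\sum_j\pi_j\EE L_j(o^n)=1$ for almost every $o^n$. Applying Jensen's inequality to the other words gives
\[
I(J;O^n|\Bc)\ge-\EE\log\Big(\pi_J+\frac1{L_J(O^n)}\Big)\ge\EE\min\{-\log\pi_J,\ \log L_J(O^n)\}-1 .
\]
By the law of large numbers, the two terms in the minimum, divided by $n$, converge in $L^1$ to $H(F)+r$ and $I(F,W;O)$. \hfill$\blacksquare$

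\section{Proof of Lemma~\ref{lem:extremal}}\label{app:extremal}

We first show that a Gaussian law maximizes a Lagrangian. We then show that the set of values attained by Gaussian laws is convex, which yields one $\Gamma$ for both inequalities.

\subsection{A Gaussian law maximizes the Lagrangian}

Fix $\mu\ge0$ and $\Lambda\succ0$. Let $p$ be a law of $A$ with finite second moments. The marginal of $S$ is unrestricted. Put
\begin{align*}
\Phi(p)&=h(S|Z)-\mu I(S;Z|Y)-\tr(\Lambda\Cov A)\\
&=(1+\mu)h(S|Z)-\mu h(S|Y)-\tr(\Lambda\Cov A).
\end{align*}
The first expression takes values in $[-\infty,\infty)$, and the second applies when the first is finite. Let $\Phi^*=\sup_p\Phi(p)$. Since $\Phi$ is translation invariant, we may restrict the supremum to centered laws.

\textit{Existence of a maximizer.}
We have $\Phi(p)\le\frac12\log\det(2\pi e\Cov S)-\tr(\Lambda\Cov A)$. Hence $\Phi^*$ is finite, and every maximizing sequence has bounded covariances. Pass to a subsequence along which $p_j\to p$ weakly and the covariances converge.

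Along this subsequence, every entropy $h(W_1|W_2)$ of subvectors of $(A,Z)$ is upper semicontinuous. Indeed, for a product Laplace density $\nu$,
\[
h(W_1|W_2)=\EE[-\log\nu(W_1)]-D(p_{W_1W_2}\,\|\,\nu\times p_{W_2}).
\]
The first term converges by uniform integrability, and relative entropy is jointly lower semicontinuous. Also, $h(Z)$ is lower semicontinuous, since it equals $I(A;Z)$ plus a constant. It follows that $h(S|Z)$ and
\[
-I(S;Z|Y)=h(Y'|S,Y)+h(Y)-h(Z)
\]
are upper semicontinuous.

Fatou's lemma gives $\Cov_pA\preceq\lim_j\Cov_{p_j}A$, so $p$ is a maximizer. These two matrices must be equal, since otherwise $\Lambda\succ0$ would give $\Phi(p)>\Phi^*$. Applying this argument to sequences of maximizers shows that the set $\mathcal M$ of their covariance matrices is compact. Choose a centered maximizer $p^*$ whose covariance $\Gamma^*$ has the largest Frobenius norm in $\mathcal M$.

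\textit{Doubling.}
Take two independent copies of $(A,Y,Z)$ under $p^*$. Put $A_\pm=(A_1\pm A_2)/\sqrt2$, and define $S_\pm,Y_\pm,Z_\pm$ in the same way. The rotated noises are again independent standard Gaussian vectors. Let
\[
U_+=Y_-,\qquad U_-=(S_+,Y_+).
\]
For either sign, $(U_\pm,A_\pm)$ is independent of the noise in $Z_\pm$. Since $Y_\pm$ is part of $Z_\pm$, the chain rule gives
\begin{align*}
2h(S|Y)&=h(S_+,S_-|Y_+,Y_-)=h(S_+|Y_+,U_+)+h(S_-|Y_-,U_-),\\
2h(S|Z)&=h(S_+,S_-|Z_+,Z_-)\le h(S_+|Z_+,U_+)+h(S_-|Z_-,U_-).
\end{align*}
Furthermore $\EE\Cov(A_\pm|U_\pm)\preceq\Gamma^*$. Therefore
\[
2\Phi^*\le\EE\,\Phi(p_{A_+|U_+})+\EE\,\Phi(p_{A_-|U_-})\le2\Phi^* .
\]
So $p_{A_-|U_-}$ is almost surely a maximizer, and $\Cov(A_-|U_-)\in\mathcal M$ almost surely.

Exchanging the two copies fixes $U_-$ and changes the sign of $A_-$. Hence $\EE[A_-|U_-]=0$, and so $\EE\Cov(A_-|U_-)=\Gamma^*$. The squared Frobenius norm is strictly convex and is largest on $\mathcal M$ at $\Gamma^*$. It follows that
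\begin{equation}\label{eq:const}
\EE[A_-A_-^T\,|\,U_-]=\Gamma^*\quad\text{almost surely.}
\end{equation}

\textit{Gaussianity.}
Let $W=(S,Y)$, with covariance $Q$ and characteristic function $\varphi$. Then $W_+=U_-$. The vector $W_-$ is a linear function of $A_-$ plus centered noise that is independent of $(A_-,W_+)$. So \eqref{eq:const} gives $\EE[W_-W_-^T|W_+]=Q$.

We now use Lukacs's argument~\cite{Lukacs}. Multiply this identity by $\exp(i\,t^T(W_1+W_2))$ and take expectations. The result is
\[
\nabla\varphi\,\nabla\varphi^T-\varphi\,\nabla^2\varphi=\varphi^2Q .
\]
On any ball about the origin where $\varphi$ has no zero, this says $\nabla^2\ln\varphi=-Q$. Hence $\varphi(t)=\exp(-t^TQt/2)$ on that ball. By continuity $\varphi$ has no zero on its boundary, so the formula holds everywhere. Thus $(S,Y)$ is Gaussian.

Now replace $p^*$ by $\Nc(0,\Gamma^*)$. This preserves the covariance of $A$ and the law of $(S,Y)$, and it does not decrease $h(S|Z)$. By the second expression for $\Phi$, the law $\Nc(0,\Gamma^*)$ is a maximizer.

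\subsection{The Gaussian values form a convex set}

Let $G$ be $G_y$ stacked on $\Delta$, so that $Z$ is $GA$ plus noise. We parametrize the law $\Nc(0,\Gamma)$ by Eve's error covariance
\[
E=\Cov(A|Z)=\Gamma(I+G^TG\Gamma)^{-1}.
\]
This is a continuous bijection from $\{\Gamma\succeq0\}$ onto the convex set $\{E\succeq0:\ GEG^T\prec I\}$. Its inverse is
\[
\Theta(E)=E(I-G^TGE)^{-1}=E+EG^T(I-GEG^T)^{-1}GE .
\]
The matrices $\Theta(E)$ and $E$ have the same range, and $E\preceq\Theta(E)$. The identity
\[
x^T\Theta(E)x=\max_w\big\{(x+G^Tw)^TE(x+G^Tw)-\|w\|^2\big\}
\]
shows that $\Theta$ is monotone and convex in the semidefinite order.

From now on assume $E_{SS}\succ0$, which is equivalent to $h(S|Z)>-\infty$. Let $E_{\cdot S}$ be the block column of $E$ that corresponds to $S$. Define
\[
\tilde E=E_{\cdot S}E_{SS}^{-1}E_{\cdot S}^T,\qquad
\alpha(E)=\tfrac12\log\det(2\pi eE_{SS}),\qquad
\beta(E)=-\tfrac12\log\det(I-\Delta\tilde E\Delta^T).
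\]
We have $0\preceq\tilde E\preceq E$ and $\tilde E_{SS}=E_{SS}$. The map $E\mapsto\tilde E$ is convex in the semidefinite order, because
\[
x^T\tilde Ex=\max_w\{2x^TE_{\cdot S}w-w^TE_{SS}w\}.
\]
Hence $\beta$ is convex. The function $\alpha$ is concave.

Put $\tilde\Gamma=\Theta(\tilde E)$, so that $\tilde\Gamma\preceq\Theta(E)$. The range of $\tilde\Gamma$ is the graph of $s\mapsto E_{XS}E_{SS}^{-1}s$, so $\tilde\Gamma$ is a graph covariance. Under $\Nc(0,\tilde\Gamma)$ we have
\begin{align}
\alpha(E)&=h(S|Z)=\tfrac12\log\det(2\pi e\,\tilde\Gamma_{SS})-\psi_z(\tilde\Gamma),\label{eq:alpha}\\
\beta(E)&=\psi_z(\tilde\Gamma)-\psi_y(\tilde\Gamma)=I(S;Z|Y).\label{eq:beta}
\end{align}
The first equality in \eqref{eq:beta} follows by taking determinants in
\[
(I+G_y^TG_y\tilde\Gamma)(I+G^TG\tilde\Gamma)^{-1}=I-\Delta^T\Delta\tilde E .
\]

Let $\mathcal D$ be the set of triples $(K',a,b)$ such that
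\[
\Theta(E)\preceq K',\qquad a\le\alpha(E),\qquad b\ge\beta(E)
\]
for some $E$ as above. The set $\mathcal D$ is convex by the preceding observations. It is also closed. Along a convergent sequence of triples, the matrices $\Theta(E)$ are bounded and so have a convergent subsequence. The corresponding matrices $E$ converge as well, and $a\le\alpha(E)$ keeps $E_{SS}$ nonsingular in the limit.

Finally, every Gaussian law with $h(S|Z)>-\infty$ satisfies
\begin{equation}\label{eq:inD}
\big(\Cov A,\ h(S|Z),\ I(S;Z|Y)\big)\in\mathcal D .
\end{equation}
To see this, write $\Cov A=\Theta(E)$, so that $h(S|Z)=\alpha(E)$. Since $\tilde\Gamma\preceq\Theta(E)$, we can write $A=U'+A'$ with independent Gaussian terms and $A'\sim\Nc(0,\tilde\Gamma)$. By \eqref{eq:alpha} and \eqref{eq:beta},
\[
h(S|Y)\ge h(S|Y,U')=\alpha(E)+\beta(E).
\]
Hence $I(S;Z|Y)\ge\beta(E)$, which proves \eqref{eq:inD}.

\subsection{Separation}

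Let $(U,A)$ be as in the lemma, and put $\xi=(K,\,h(S|U,Z),\,I(S;Z|U,Y))$. Suppose that $\xi\notin\mathcal D$. Then some linear functional
\[
\ell(K',a,b)=\theta a-\mu b-\tr(\Lambda K')
\]
satisfies $\ell(\xi)>\sup_{\mathcal D}\ell$. The set $\mathcal D$ is preserved by increasing $K'$, decreasing $a$ and increasing $b$. Therefore $\theta\ge0$, $\mu\ge0$ and $\Lambda\succeq0$.

The functional $a-\tr K'$ is bounded above on $\mathcal D$, because $E\preceq K'$. After adding a small positive multiple of it to $\ell$ and rescaling, we may assume that $\theta=1$ and $\Lambda\succ0$. Since $\EE\Cov(A|U)\preceq K$, we obtain
\[
\ell(\xi)\le\EE\,\Phi(p_{A|U})\le\Phi^*\le\sup_{\mathcal D}\ell .
\]
The last inequality holds by \eqref{eq:inD}, because a Gaussian law attains $\Phi^*$. This is a contradiction, so $\xi\in\mathcal D$.

Let $E$ be a matrix that witnesses $\xi\in\mathcal D$. By \eqref{eq:alpha} and \eqref{eq:beta}, the graph covariance $\Theta(\tilde E)\preceq K$ satisfies both inequalities of the lemma. \hfill$\blacksquare$

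\section{Proof of Proposition~\ref{prop:unordered}(b)}\label{app:unordered}

Let $S\sim\Nc(0,1)$ and $P=1$. For a small $\eta>0$ and independent standard Gaussian noises, let
\[
Y=(\eta S+N_1,\ X+N_2),\qquad Z=(S/\sqrt2+N_3,\ X/\sqrt2+N_4).
\]
On $\mathcal K$, the function
\[
\psi_y(K)=\tfrac12\log\big[(1+\eta^2)(1+K_{XX})-\eta^2K_{SX}^2\big]
\]
attains its maximum $R^*$ only at $K=I$. Put $L^*=\psi_z(I)=\log\frac32$. We show that, at amplification rate $R^*$, a leakage rate below $L^*$ is possible in $\Cc$ but not in $\mathcal G$.

\textit{A point of $\Cc$.}
Let $X\sim\Nc(0,1)$ be independent of $S$, and take $V=X$ and $U=\operatorname{sgn}(XS)$. Then $U$ is independent of $S$, and it is also independent of $X$. In particular $I(S;U,Z)\le I(A;Z|U)$. Theorem~\ref{thm:inner} therefore achieves amplification rate $R^*$ with leakage rate
\[
I(U;Y)+I(A;Z|U)=L^*+I(U;Y)-I(U;Z).
\]
The quantity $I(U;Z)$ does not depend on $\eta$. It is positive, because $U$ is positively correlated with the product of the two components of $Z$. On the other hand,
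\[
I(U;Y)\le I(U;\eta S+N_1|X)\le\tfrac12\log(1+\eta^2).
\]
So the leakage rate is below $L^*$ when $\eta$ is small. Fix such an $\eta$.

\textit{Gaussian choices.}
Condition \eqref{eq:in3} can be rewritten as
\begin{equation}\label{eq:rewrite}
R_l\ge R_a-I(B;Y)+I(B;Z)+\max\{I(U;S),I(U;Y)\}-I(U;Z).
\end{equation}
Consider a sequence of pairs obtained from jointly Gaussian choices, with $R_a\to R^*$. We have
\[
R_a\le I(B;Y)=\psi_y(\Cov A)-\psi_y(\Cov(A|B)).
\]
It follows that $\Cov A\to I$ and $\Cov(A|B)\to0$. Hence $I(B;Y)\to R^*$ and $I(B;Z)\to L^*$.

Every subsequence has a further subsequence along which $\Cov(A|U)\to I-M$ for some $0\preceq M\preceq I$. In this limit,
\[
2^{-2I(U;S)}=1-M_{SS},\qquad 2^{-2I(U;Y)}\le1-\tfrac12M_{XX},
\]
where the second bound uses only the second component of $Y$. Moreover,
\[
2^{-2I(U;Z)}=\det(I-M/3)\ge1-\tfrac13\tr M=\tfrac13(1-M_{SS})+\tfrac23\big(1-\tfrac12M_{XX}\big).
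\]
So $I(U;Z)\le\max\{I(U;S),I(U;Y)\}$ in the limit, and \eqref{eq:rewrite} gives $\liminf R_l\ge L^*$.

All pairs from Gaussian choices have $R_a\le R^*$ and $R_l\ge0$. A convex combination whose amplification rate is close to $R^*$ must therefore put almost all its weight on pairs with $R_a$ close to $R^*$. Hence $(R^*,R_l)\in\mathcal G$ implies $R_l\ge L^*$. \hfill$\blacksquare$

\end{document}
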